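\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\Si}{\Sigma}
\newcommand{\na}{\nabla}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\begin{center}
{\LARGE\bfseries A short proof of stability for the Einstein flow\\[1mm]
with positive cosmological constant}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
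\end{center}

\begin{abstract}
We give a short proof of a theorem of Fajman and Kr\"oncke: in every dimension, the
homothetically expanding vacuum solutions with positive cosmological constant over a compact,
non-Ricci-flat Einstein manifold other than the round sphere are nonlinearly stable, and their
perturbations carry a CMC foliation up to future infinity. We prescribe the mean curvature and
set the shift to zero. The equations then become a symmetric hyperbolic system coupled to one
scalar elliptic equation. A single inequality in a fixed Sobolev norm yields existence,
stability and the passage from arbitrary data to CMC data, with a loss of at most one derivative.
\end{abstract}

\section{Introduction}
A positive cosmological constant makes space expand exponentially, so that only a finite amount
of conformal time is left for perturbations to grow. This mechanism underlies the stability
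theorems for de Sitter space and its relatives. We are concerned with the theorem of Fajman and
Kr\"oncke \cite{FK20}, which also controls a foliation by hypersurfaces of constant mean
curvature (CMC), and we look for a proof that uses little besides this mechanism.

\subsection{The positive cosmological constant}
The stability of de Sitter space is due to Friedrich \cite{Fr86} in $3+1$ dimensions and to
Anderson \cite{An05} in even spacetime dimensions. Ringstr\"om \cite{Ri08} treated all spatial
dimensions $n\geq3$ and general topologies. For the Einstein--Euler equations, Oliynyk \cite{Ol16}
reduced the problem to a symmetric hyperbolic system with a singular term of favourable sign.
Recently Leimbacher \cite{Le26} gave a Nash--Moser proof for $n\geq 3$, together with an expansion
at infinity. These works use conformal or wave gauges, whose slices are not CMC.

\subsection{The Einstein flow in CMC time}
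The proof in \cite{FK20} follows Andersson and Moncrief \cite{AM03,AM11} and combines CMC time
with the spatial harmonic gauge. Cauchy stability and the implicit function theorem provide a
first CMC hypersurface, and a slice theorem puts its metric in harmonic gauge. Local existence
and a continuation criterion are adapted from \cite{AM03}. Then come elliptic estimates for lapse
and shift, an estimate for an energy built from the evolving metric, and a decay estimate which
is used for completeness. In positive curvature the harmonic gauge requires that there be no
Killing fields and that $-2(n-1)$ not be an eigenvalue of the Laplacian. The same authors later
relaxed these conditions by modifying the gauge \cite{FK18}. CMC time with zero shift has been
used by Rodnianski and Speck \cite{RS18} near the big bang, and by Mondal \cite{Mo25} for a class
of large data with positive cosmological constant and $n=3$.

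\subsection{Main results}
Throughout, $M$ is a smooth closed manifold of dimension $n\geq2$, which we may take to be
connected, and the cosmological constant is $n(n-1)/2$. We write $g_t$ for the metric induced on a
hypersurface $M_t$ and $k_t^\circ$ for the tracefree part of its second fundamental form. The
first theorem covers negative curvature.

\begin{thm}\label{neg}
Suppose that $\Ric(\ga)=-(n-1)\ga$, and let $s>n/2+2$ and $s'\geq s+1$ be real numbers. For every
$\varepsilon>0$ there is a $\delta>0$ with the following property. If the initial data $(g_0,k_0)$
satisfy
\[
\|g_0-\ga\|_{H^{s'}}+\|k_0+\sqrt2\ga\|_{H^{s'-1}}<\delta,
\]
then their maximal globally hyperbolic development is future causally geodesically complete and
contains hypersurfaces $M_t$, $t\geq t_1:=\arcsinh(1)-\frac12$, of constant mean curvature
$-n\coth t$. They foliate the causal future of $M_{t_1}$, which contains the initial hypersurface,
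and
\[
\|\sinh^{-2}(t)g_t-\ga\|_{H^s}+\|\sinh^{-1}(t)k_t^\circ\|_{H^{s-1}}<\varepsilon
\qquad\text{for all }t\geq t_1 .
\]
\end{thm}

\noindent In positive curvature the conclusion holds in both time directions.

\begin{thm}\label{pos}
Suppose that $\Ric(\ga)=(n-1)\ga$ and that $(M,\ga)$ is not the round sphere, and let $s>n/2+2$
and $s'\geq s+1$ be real numbers. For every $\varepsilon>0$ there is a $\delta>0$ with the
following property. If the initial data $(g_0,k_0)$ satisfy
\[
\|g_0-\ga\|_{H^{s'}}+\|k_0\|_{H^{s'-1}}<\delta,
\]
then their maximal globally hyperbolic development is future and past causally geodesically
complete and is foliated by hypersurfaces $M_t$, $t\in\R$, of constant mean curvature $-n\tanh t$,
with
\[
\|\cosh^{-2}(t)g_t-\ga\|_{H^s}+\|\cosh^{-1}(t)k_t^\circ\|_{H^{s-1}}<\varepsilon
\qquad\text{for all }t\in\R .
\]
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{FK20}. The condition $s'>n/2+s$ imposed
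there implies $s'\geq s+1$, and a metric without Killing fields is not the round sphere.

The proof rests on three observations. First, no spatial gauge is needed. The terms of the Ricci
tensor that spoil hyperbolicity are derivatives of a one-form $V$. Once the mean curvature is
prescribed, the momentum constraint turns the evolution equation of $V$ into one of lower order,
and adding $V$ to the unknowns gives a symmetric hyperbolic system. Second, the variables can be
chosen so that this system is symmetric with respect to the fixed metric $\ga$. The energy is then
an ordinary Sobolev norm, and the energy inequality applies to Galerkin approximations, so it
produces global solutions directly. Third, the prescribed mean curvature may vary in space. If it
interpolates between that of the data and a constant, the same existence result supplies the
first CMC hypersurface. Thus the shift equation, the slice theorem, Cauchy stability, the implicit
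function theorem, the separate local theory and the decay estimate all disappear. In exchange we
check that the gauge conditions propagate, which takes half a page.

Several ingredients are borrowed. The rescaling, and the absorption of terms quadratic in the shear
by the damping term, come from \cite{FK20}; compare also \cite{Ol16}. Prescribing a non-constant
mean curvature in an elliptic-hyperbolic system goes back at least to Choquet-Bruhat and York
\cite{CY96}. Treating $V$ as an unknown is familiar from numerical relativity: our variable $p$ is
modelled on the Einstein--Christoffel system \cite{AY99}, and Lemma \ref{gauge} is
Choquet-Bruhat's classical argument in the form used for the Z4 system \cite{BLPZ03}. The
completeness argument is that of \cite{CC02}. What is new is their combination into the proof just
described. No result of \cite{FK20,FK18} is used.

\subsection{Overview of the paper}
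Section \ref{sec:flow} derives the reduced system and shows that its solutions solve the Einstein
equations. Section \ref{sec:stab} contains the estimate for the lapse, the energy estimate, global
existence, completeness, and the proof of the theorems.

\subsection{Notations and conventions}
The Einstein equations read $\Ric(\tilde g)=n\tilde g$. Initial data are solutions of the
constraints $R(g_0)-|k_0|^2+(\tr k_0)^2=n(n-1)$, $\diver k_0=d\tr k_0$. A development is a solution
that induces the data on a Cauchy hypersurface. The maximal globally hyperbolic development (MGHD)
is the one into which every development embeds isometrically, preserving the time orientation and
the initial hypersurface. We use only this defining property. For smooth data the MGHD is that of
\cite{CG69,Ri09}, and all our solutions are then smooth. For data of finite regularity,
developments are understood in the Sobolev sense of \cite{Ch13}, where the theory is written out
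for $\Ric=0$, $n\geq3$, and its extension to other source terms and dimensions is noted.

The connection of $\ga$ is $D$, while $\na$, $\Delta$, $\diver$, $\tr$ and $|\cdot|$ refer to the
metric $g$ under consideration. Components are taken in $\ga$-orthonormal frames, repeated indices
are summed, $(g^{ij})$ is the inverse of $(g_{ij})$, and $D_{(i}Z_{j)}=\frac12(D_iZ_j+D_jZ_i)$. With
$J=(1+D^*D)^{1/2}$, the scalar product of $H^\ell$ is $(u,v)_\ell=(J^\ell u,J^\ell v)_{L^2(\ga)}$,
and its norm is $\|\cdot\|_\ell$.

Besides the Sobolev embeddings we use the following standard facts; see \cite{Ta91}.
Multiplication is bounded $H^{\ell_1}\times H^{\ell_2}\to H^\ell$ if $\ell\leq\ell_1,\ell_2$,
$\ell_1+\ell_2>0$ and $\ell_1+\ell_2-\ell>n/2$. If $\ell>n/2$ and $\Psi$ is a smooth fibre-preserving
map, then on sections with values in a fixed closed ball in its domain, $u\mapsto\Psi(u)$ is
Lipschitz on bounded sets of $H^\ell$, and
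\begin{equation}\label{moser}
\|\Psi(u)\|_\ell\leq C_\ell\|u\|_\ell\qquad\text{if }\Psi(0)=0 .
\end{equation}
For $\ell>n/2+1$ we have the Kato--Ponce estimate
\begin{equation}\label{KP}
\|[J^\ell,A]v\|_0\leq C_\ell\big(\|A\|_{C^1}\|v\|_{\ell-1}+\|A\|_\ell\|v\|_{C^0}\big).
\end{equation}
If the endomorphisms $A^m$ are symmetric, \eqref{KP} and one integration by parts give
\begin{equation}\label{sym}
|(A^mD_mu,u)_\ell|\leq C_\ell\big(\|A\|_{C^1}\|u\|_\ell+\|A\|_\ell\|u\|_{C^1}\big)\|u\|_\ell .
\end{equation}
Constants $C$ depend only on $(M,\ga)$, $s$ and the cut-off function $\chi$ fixed below.

\section{The Einstein flow with prescribed mean curvature}\label{sec:flow}

\subsection{Background solutions}
We treat both cases together. Write $\Ric(\ga)=(n-1)\ka\ga$ and put
\[
\begin{array}{llll}
a(t)=\sinh t,\quad & t_0=\arcsinh(1),\quad & I=(\frac14,\infty)\quad & \text{if }\ka=-1,\\[1mm]
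a(t)=\cosh t, & t_0=0, & I=\R & \text{if }\ka=1 .
\end{array}
\]
The background solution is $-dt^2+a^2\ga$. In both cases $a(t_0)=1$, $t_1:=t_0-\frac12\in I$, and
\begin{equation}\label{a}
\ddot a=a,\qquad \dot a^2=a^2-\ka,\qquad \int_I\frac{dt}{a}<\infty .
\end{equation}
A prime denotes the derivative $a\,\partial_t$ with respect to conformal time.

\subsection{The rescaled ADM equations}
Consider any metric of the form
\begin{equation}\label{ansatz}
\tilde g=-N^2dt^2+a^2g
\end{equation}
on $I\times M$. Its slices have unit normal $\nu=N^{-1}\partial_t$, second fundamental form
$k=-(2N)^{-1}\partial_t(a^2g)$ and mean curvature $\tau=a^{-2}\tr k$. We write
$(k^2)_{ij}=g^{lm}k_{il}k_{mj}$, and similarly $\Si^2$. By the usual $n+1$ decomposition
(see e.g.\ \cite{CY96}), the tensor $S=\Ric(\tilde g)-n\tilde g$ has the components
\begin{align*}
NS_{ij}&=\big[-\partial_tk-\na^2N+N(\Ric(g)+\tau k-2a^{-2}k^2-na^2g)\big]_{ij},\\
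NS_{\nu\nu}&=\partial_t\tau+a^{-2}\Delta N-N(a^{-4}|k|^2-n),\\
S_{\nu j}&=(d\tau-a^{-2}\diver k)_j .
\end{align*}
The constraints on a slice are equivalent to $S_{\nu j}=0$ and $S_{\nu\nu}+a^{-2}g^{ij}S_{ij}=0$.
Define $\Si$ and $\sigma$ by
\begin{equation}\label{k}
k=-a\dot a\,g+a\Si,\qquad\sigma=\tr\Si,\qquad\text{so that}\qquad\tau=(\sigma-n\dot a)/a .
\end{equation}
The definition of $k$ then reads
\begin{equation}\label{g}
g'=w:=2\dot a(N-1)g-2N\Si .
\end{equation}
Using \eqref{a} we compute
\begin{align*}
\partial_tk&=\Si'+(2N+1)\dot a\Si-(2N\dot a^2+\ka)g,\\
\tau k-2a^{-2}k^2&=(n-2)\dot a^2g+(4-n)\dot a\Si+\sigma(\Si-\dot ag)-2\Si^2 .
\end{align*}
The formulas for $S$ therefore become
\begin{align}
\Si'&=-\dot a\big(1+(n-2)N\big)\Si+N(\Ric(g)-n\ka g)+\ka g-\na^2N\nonumber\\
&\qquad-2N\Si^2+N\sigma(\Si-\dot ag)-NS|_{TM},\label{Sij}\\
a^2NS_{\nu\nu}&=\Delta N+n\ka(N-1)-N|\Si|^2+\sigma'+(2N-1)\dot a\sigma,\label{Snn}\\
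aS(\nu,\cdot)&=d\sigma-\diver\Si .\label{Snj}
\end{align}

\subsection{The reduced system}
Let $V_j=g^{lm}(D_lg_{mj}-\frac12D_jg_{lm})$. Differentiating and replacing $D$ by $\na$ gives
$V'=\diver w-\frac12d\tr w+B(Dg,w)$, where $B$ is bilinear with coefficients that are smooth in $g$.
We insert \eqref{g} and eliminate $\diver\Si$ by \eqref{Snj}. This yields
\begin{equation}\label{V}
V'=(2-n)\dot a\,dN-2\Si(\na N,\cdot)+B(Dg,w)+\sigma\,dN-N\,d\sigma+2aNS(\nu,\cdot).
\end{equation}
The point is that $\Si$ is differentiated here only through its trace.

We introduce unknowns $q_{mij}=q_{mji}$ and $W_j$, which will turn out to equal $D_mg_{ij}$ and
$V_j$. Let $(b_{lm})$ be the positive symmetric square root of $(g^{lm})$, and set
\begin{equation}\label{p}
p_{lij}=\tfrac12b_{lm}\,(q_{mij}-g_{mi}W_j-g_{mj}W_i).
\end{equation}
This relation can be solved for $q$, so $(g,q,W)$ and $(g,p,W)$ are equivalent sets of variables.

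\begin{lem}\label{ricci}
There is a smooth fibre-preserving map $Q$ with $Q(\ga,0,0)=(n-1)\ka\ga$ such that, for every metric
$g$, every one-form $W$ and $q=Dg$,
\[
\Ric(g)_{ij}=-b_{lm}D_mp_{lij}+D_{(i}(V-W)_{j)}+Q_{ij}(g,q,W).
\]
\end{lem}
\begin{proof}
Let $\simeq$ denote equality up to smooth functions of $(g,Dg,W)$. These include commutators of $D$
applied to $g$. With $\Gamma^l_{ij}=\frac12g^{lm}(D_ig_{jm}+D_jg_{im}-D_mg_{ij})$ we have
\begin{align*}
\Ric(g)_{ij}&\simeq D_l\Gamma^l_{ij}-D_i\Gamma^l_{lj}
\simeq\tfrac12g^{lm}(D_iD_lg_{mj}+D_jD_lg_{mi}-D_iD_jg_{lm}-D_lD_mg_{ij})\\
&\simeq D_{(i}V_{j)}-\tfrac12g^{lm}D_lq_{mij},\\
b_{lm}D_mp_{lij}&\simeq\tfrac12g^{lm}D_lq_{mij}-D_{(i}W_{j)} .
\end{align*}
Adding the two relations gives the identity. Taking $g=\ga$ and $W=0$ gives $Q(\ga,0,0)$.
\end{proof}

Fix a smooth function $\chi$ with $\chi(t_0)=1$ and $\chi(t)=0$ for $|t-t_0|\geq\frac12$. Given
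$\psi\in H^s(M)$, we prescribe the value
\[
\phi(t,x)=\chi(t)\psi(x)
\]
for $\sigma$. In \eqref{g}, its spatial derivative, \eqref{V}, \eqref{Sij} and \eqref{Snn} we use
Lemma \ref{ricci}, drop $S$, and replace $Dg,V,\sigma$ by $q,W,\phi$. The result is the
\emph{reduced system}
\begin{equation}\label{red}
\begin{aligned}
g'&=w=2\dot a(N-1)g-2N\Si,\\
q'&=-2ND\Si-2\,dN\otimes\Si+2\dot a\big(dN\otimes g+(N-1)q\big),\\
W'&=(2-n)\dot a\,dN-2\Si(\na N,\cdot)+B(q,w)+\phi\,dN-N\,d\phi,\\
\Si'&=-Nb_{lm}D_mp_l-\dot a\big(1+(n-2)N\big)\Si+N(Q-n\ka g)+\ka g\\
&\qquad-\na^2N-2N\Si^2+N\phi(\Si-\dot ag),
\end{aligned}
\end{equation}
together with the lapse equation
\begin{equation}\label{lapse}
\Delta N+n\ka(N-1)=N|\Si|^2-\phi'-(2N-1)\dot a\phi .
\end{equation}
The symbols $\Gamma^l_{ij}$ in $\na^2N$ and $\Delta N$ are also computed from $q$ instead of $Dg$.

Only the structure of \eqref{red} matters for the estimates. Put
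\[
U=(g-\ga,\,p,\,W,\,\Si),\qquad\Pi U=(0,0,0,\Si).
\]

\begin{lem}\label{structure}
The system \eqref{red} has the form
\begin{equation}\label{F}
U'=\cF:=A^mD_mU+F+\dot a\,\big(G-(n-1)\Pi U\big).
\end{equation}
Here the $A^m$ are smooth functions of $(g,N)$ and are symmetric with respect to $\ga$. The term $F$
is a smooth function of $(U,N-1,dN,D^2N,\phi,d\phi)$ that vanishes at the origin. The term $G$ is
linear in $(N-1,dN,\phi)$, with coefficients that are smooth in $(U,N)$.
\end{lem}
\begin{proof}
By \eqref{p} and the chain rule, $p_l'$ equals $\frac12b_{lm}q_m'$ plus terms linear in $g'$ and $W'$.
Hence the only terms containing derivatives of $U$ are $-Nb_{lm}D_m\Si_{ij}$ in $p_{lij}'$ and
$-Nb_{lm}D_mp_{lij}$ in $\Si_{ij}'$, and they form a symmetric pair. Since
$1+(n-2)N=(n-1)+(n-2)(N-1)$, every multiple of $\dot a$ other than $-(n-1)\dot a\Si$ has a factor
$N-1$, $dN$ or $\phi$. The remaining terms make up $F$. They vanish at the origin because
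$Q(\ga,0,0)-n\ka\ga+\ka\ga=0$.
\end{proof}

\subsection{Propagation of the gauge conditions}
Fix $r$ with $n/2+1<r<s-1$. We call a solution of \eqref{red}, \eqref{lapse} \emph{regular} if $g$
and $N$ are positive and
\begin{equation}\label{reg}
\partial_t^jU\in C(I,H^{r-j}),\qquad\partial_t^jN\in C(I,H^{r+2-j})\qquad(0\leq j\leq r+1).
\end{equation}

\begin{lem}\label{gauge}
Suppose that a regular solution satisfies $q=Dg$, $W=V$, $\sigma=\phi$ and the constraints at one time
$t_*$. Then it satisfies them at all times, and \eqref{ansatz} is a $C^2$ solution of the Einstein
equations.
\end{lem}
\begin{proof}
The first two equations of \eqref{red} give $(q-Dg)'=2\dot a(N-1)(q-Dg)$, so $q=Dg$. By \eqref{reg}
and \eqref{g}, $\tilde g$ is therefore $C^2$. Put $Z=V-W$ and $\theta=(\sigma-\phi)/a$. Subtracting
the reduced equations from the identities \eqref{Sij}, \eqref{V} and \eqref{Snn}, we find
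\begin{equation}\label{SZ}
S_{ij}=D_{(i}Z_{j)}+\theta k_{ij},\qquad
2S_{\nu j}=\frac{\partial_tZ_j}{N}+D_j\theta-\theta\,\frac{D_jN}{N},\qquad
S_{\nu\nu}=\frac{\partial_t\theta}{N}+\frac{2\dot a}{a}\theta .
\end{equation}
In terms of the spacetime one-form $\zeta=Z+\theta N\,dt$, this says that
\[
S_{\alpha\beta}=\tilde\na_{(\alpha}\zeta_{\beta)}+K_{\alpha\beta}{}^{\lambda}\zeta_\lambda
\]
for some $C^1$ tensor $K$. The Bianchi identity
$\tilde\na^\alpha S_{\alpha\beta}=\frac12\tilde\na_\beta S^\alpha{}_\alpha$ holds for $C^2$ metrics in
the sense of distributions. It shows that $\tilde\na^\alpha\tilde\na_\alpha\zeta$ is a linear
expression in $\zeta$ and $\tilde\na\zeta$ with continuous coefficients.

At $t_*$ we have $\zeta=0$, hence $S_{ij}=0$. The constraints then give $S_{\nu j}=S_{\nu\nu}=0$, so
$\partial_t\zeta=0$ at $t_*$ by \eqref{SZ}. Since $r>2$, we have
$\partial_t^j\zeta\in C(I,H^{2-j})$ for $j\leq2$. The basic energy inequality for linear wave
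equations thus applies and gives $\zeta=0$ everywhere. Hence $S=0$.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}
We measure solutions by
\[
\E=\|U\|_{s-1}^2+\|\psi\|_s^2
\]
and work in the region $\E\leq\eta^2$. The constant $\eta>0$ is chosen small enough for the next two
lemmas, and so that $\frac12\ga\leq g\leq2\ga$ and $|N-1|\leq\frac12$.

\subsection{Elliptic estimate}
\begin{lem}\label{ell}
If $\E\leq\eta^2$, then \eqref{lapse} has a unique solution $N\in H^{s+1}$, and
\begin{equation}\label{N}
\|N-1\|_{s+1}\leq C\big(\|\Si\|_{s-1}^2+\|\phi\|_{s-1}+\|\phi'\|_{s-1}\big)\leq C\sqrt\E .
\end{equation}
On this region $N\in H^{r+2}$ depends continuously on $t$ and Lipschitz continuously on $U\in H^r$.
If $U$ and $\psi$ are smooth, then $\|N-1\|_{\ell+2}\leq C_\ell(\|U\|_\ell+\|\psi\|_\ell)$ for every
$\ell\geq s-1$.
\end{lem}
\begin{proof}
For $u=N-1$ the equation reads
\[
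Lu=f,\qquad L=\Delta+n\ka-|\Si|^2+2\dot a\phi,\qquad f=|\Si|^2-\phi'-\dot a\phi .
\]
The operator $\Delta_\ga+n\ka$ is invertible. This is clear for $\ka=-1$. For $\ka=1$ it follows from
the Lichnerowicz--Obata theorem \cite{Ob62}: if $\Ric(\ga)\geq(n-1)\ga$, the first positive
eigenvalue of $-\Delta_\ga$ exceeds $n$ unless $(M,\ga)$ is the unit sphere. The coefficients of
$L-(\Delta_\ga+n\ka)$ are $O(\eta)$ in $H^{s-1}$, uniformly in $t$ because $\chi$ has compact support.
By a Neumann series, $L:H^{\ell+2}\to H^\ell$ has a uniformly bounded inverse for
$-1\leq\ell\leq s-1$. This proves \eqref{N}. The dependence on $t$ and $U$ follows from
$L_1(u_1-u_2)=f_1-f_2-(L_1-L_2)u_2$.

If $U$ and $\psi$ are smooth, so is $u$. Apply $J^\ell$ to the equation and use \eqref{moser},
\eqref{KP} and the bound $\|u\|_{C^2}\leq C$. This gives
\[
\|u\|_{\ell+2}\leq C\eta\|u\|_{\ell+2}+C_\ell\big(\|u\|_{\ell+1}+\|U\|_\ell+\|\psi\|_\ell\big),
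\]
where the first constant does not depend on $\ell$. We absorb the first term and interpolate
$\|u\|_{\ell+1}$ between $\|u\|_{\ell+2}$ and $\|u\|_0$, which is controlled by \eqref{N}.
\end{proof}

From now on $N$ is this solution, so that \eqref{F} is a closed equation $U'=\cF(t,U)$. On the region
$\E\leq\eta^2$, the map $\cF$ takes values in $H^{r-1}$, is continuous in $t$, and is Lipschitz in
$U\in H^r$, locally uniformly in $t$.

\subsection{Energy estimate}
\begin{lem}\label{energy}
Let $t_*\in\{t_0,t_1\}$. For every $t\in I$ and every smooth $U$ with $\E\leq\eta^2$,
\begin{equation}\label{en}
\sign(t-t_*)\,(\cF(t,U),U)_{s-1}\leq C\,\E .
\end{equation}
If $\psi$ is smooth, then in addition, for every $\ell\geq s-1$,
\begin{equation}\label{high}
|(\cF(t,U),U)_\ell|\leq C_\ell(1+|\dot a|)\big(\|U\|_\ell^2+\|\psi\|_{\ell+1}^2\big).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{N}, the $A^m$ are bounded in $H^{s-1}\subset C^1$, and all arguments of $F$ are
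$O(\sqrt\E)$ in $H^{s-1}$. So Lemma \ref{structure}, \eqref{sym} and \eqref{moser} give
\[
|(A^mD_mU+F,U)_{s-1}|\leq C\,\E,\qquad
\|G\|_{s-1}\leq C\big(\|N-1\|_s+\|\phi\|_{s-1}\big)\leq C\sqrt\E .
\]
If $|t-t_0|\leq1$, then $\dot a$ is bounded and \eqref{en} follows. Otherwise $\dot a$ has the sign of
$t-t_*$ and $\phi=\phi'=0$, so that $\|G\|_{s-1}\leq C\|\Si\|_{s-1}^2$ by \eqref{N}. The remaining
contribution to \eqref{en} is then
\[
|\dot a|\,\big(G-(n-1)\Pi U,U\big)_{s-1}\leq|\dot a|\,\big(C\eta-(n-1)\big)\|\Si\|_{s-1}^2\leq0 .
\]
For \eqref{high}, use \eqref{sym} and \eqref{moser} at order $\ell$, with the last estimate of Lemma
\ref{ell}.
\end{proof}

\subsection{Global existence}
\begin{prop}\label{exist}
Let $t_*\in\{t_0,t_1\}$ and $\psi\in H^s$. Suppose that $(g_*,\Si_*)$ describes initial data at time
$t_*$ through \eqref{ansatz} and \eqref{k}, that $\tr_{g_*}\Si_*=\chi(t_*)\psi$, and that
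\[
\rho:=\|g_*-\ga\|_s+\|\Si_*\|_{s-1}+\|\psi\|_s
\]
is sufficiently small. Then the Einstein equations have a solution \eqref{ansatz} on $I\times M$ with
these data, with $\sigma=\chi\psi$, and with
\begin{equation}\label{bound}
\|g-\ga\|_s+\|\Si\|_{s-1}+\|N-1\|_{s+1}\leq C\rho\qquad\text{for all }t\in I .
\end{equation}
It is regular, and it is smooth if $g_*$, $\Si_*$ and $\psi$ are smooth.
\end{prop}
\begin{proof}
Define $U_*$ by setting $q=Dg_*$ and $W=V(g_*)$, so that $\|U_*\|_{s-1}\leq C\rho$. Let $P_\mu$ be the
projection onto the eigenspaces of $D^*D$ with eigenvalues at most $\mu$. It is orthogonal in every
$H^\ell$, and its range is a finite-dimensional space of smooth sections. In this space we solve the
ordinary differential equation
\[
U_\mu'=P_\mu\cF(t,U_\mu),\qquad U_\mu(t_*)=P_\mu U_* .
\]
Along its solution, $\partial_t\E=2a^{-1}(\cF(t,U_\mu),U_\mu)_{s-1}$. As long as $\E\leq\eta^2$,
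inequality \eqref{en} and Gronwall's lemma give
\[
\E(t)\leq\exp\Big(2C\int_I\frac{dt}a\Big)\,\E(t_*)\leq C'\rho^2 .
\]
If $C'\rho^2<\eta^2$, then $U_\mu$ exists on all of $I$ and obeys this bound there.

On compact time intervals $\partial_tU_\mu$ is bounded in $H^{r-1}$. By the theorems of Rellich and
Arzel\`a--Ascoli and by interpolation, a subsequence converges in $H^r$, locally uniformly in $t$, to
some $U$. We may pass to the limit in the integrated equation, so $U'=\cF(t,U)$ and $U(t_*)=U_*$.
Weak lower semicontinuity gives $\|U(t)\|_{s-1}\leq C\rho$ for every $t$. Property \eqref{reg}
follows by induction on $j$: differentiate $Lu=f$ and \eqref{F} in $t$, and use the multiplication
rule and the invertibility of $L$. Lemma \ref{gauge} now shows that $\tilde g$ solves the Einstein
equations, with $\sigma=\phi$ and $q=Dg$. The last identity and \eqref{N} give \eqref{bound}.

For smooth data, \eqref{high} and Gronwall's lemma bound $U_\mu$ in every $H^\ell$ on compact time
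intervals. So $U$ and $N$ are smooth in space, and by the equations also in time.
\end{proof}

\subsection{Geodesic completeness}
\begin{lem}\label{complete}
The spacetime of Proposition \ref{exist} is a development of the data on each of its slices
$\{T\}\times M$, and it is future causally geodesically complete. Its embedding into the MGHD of these
data maps $[T,\infty)\times M$ onto the causal future of the slice. If $\ka=1$, the spacetime is also
past complete and the embedding is onto.
\end{lem}
\begin{proof}
Along a causal curve the speed in $(M,\ga)$ with respect to $t$ is at most $C/a$, so every slice is a
Cauchy hypersurface. By \eqref{reg} and $q=Dg$, the metric has the regularity required of a
development in \cite{Ch13}, with index $\lfloor n/2\rfloor+2<r+1$.

Consider an inextendible future-directed causal geodesic with affine parameter $\lambda$ and tangent
$\omega\nu+v$, where $v$ is tangent to the slices. Then $|v|\leq\omega/a$ and $dt/d\lambda=\omega/N$.
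For $t\geq t_0$ we have $\dot a\geq0$, so the geodesic equation and \eqref{bound} give
\[
\frac{d\omega}{d\lambda}=k(v,v)-\omega\,\frac{dN(v)}N
\leq a\Si(v,v)-\omega\,\frac{dN(v)}N\leq\frac{C\omega^2}{a}.
\]
Thus $d(\log\omega)/dt\leq C/a$, and $\omega$ is bounded for $t\geq t_0$ by \eqref{a}. Hence
$\lambda\to\infty$ as $t\to\infty$, which is future completeness.

In the MGHD, every point to the future of the slice lies on a timelike geodesic issuing from the
slice, because the slice is Cauchy. By completeness this geodesic stays in the image of
$[T,\infty)\times M$. If $\ka=1$, the same arguments apply after reversing time.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorems \ref{neg} and \ref{pos}]
Put $\Si_0=k_0+\dot a(t_0)g_0$ and $\psi=\tr_{g_0}\Si_0$, where $\dot a(t_0)$ is $\sqrt2$ for $\ka=-1$
and $0$ for $\ka=1$. Since $s'-1\geq s$,
\[
\|g_0-\ga\|_s+\|\Si_0\|_{s-1}+\|\psi\|_s\leq C\delta .
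\]
Proposition \ref{exist} with $t_*=t_0$ gives a development $(I\times M,\tilde g_1)$ of $(g_0,k_0)$.
Because $\chi(t_1)=0$, the data it induces at time $t_1$ have $\sigma=0$, and by \eqref{bound} they are
$O(\delta)$-close to the background in $H^s\times H^{s-1}$.

Apply Proposition \ref{exist} again to these data, with $t_*=t_1$ and $\psi=0$. We obtain a solution
$\tilde g_2$ with $\sigma\equiv0$. By \eqref{k}, its slices $M_t$ have constant mean curvature
$-n\dot a/a$, and $g_t=a^2g$, $k_t^\circ=a\Si$. So \eqref{bound} gives
\[
\|a^{-2}g_t-\ga\|_s+\|a^{-1}k_t^\circ\|_{s-1}\leq C\delta<\varepsilon\qquad(t\in I)
\]
if $\delta$ is small.

The metrics $\tilde g_1$ and $\tilde g_2$ have the same data at $t_1$. By Lemma \ref{complete} with
$T=t_1$, their restrictions to $[t_1,\infty)\times M$ are isometric, and for $\ka=1$ the entire
spacetimes are isometric. This carries the foliation $M_t$ over to $\tilde g_1$. Finally, apply Lemma
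\ref{complete} to $\tilde g_1$ with $T=t_0$. For $\ka=1$ it shows that $(I\times M,\tilde g_1)$ is the
MGHD of $(g_0,k_0)$. For $\ka=-1$ it shows that the image of $[t_1,\infty)\times M$ in that MGHD
consists of the slab $[t_1,t_0]\times M$ and the whole future of the initial hypersurface, so this
image is the causal future of $M_{t_1}$. The same lemma gives the completeness statements.
\end{proof}

\begin{rem}
The extra derivative in $s'\geq s+1$ was used only to bound $\|\psi\|_s$, that is, for the mean
curvature of the data. For CMC data the theorems therefore hold with $s'=s$.
\end{rem}

\end{document}
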